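\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SM}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathfrak{S}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{assp}[theorem]{Assumption}
\newtheorem{expl}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof}. }{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Finite-Delay Approximations of Hybrid Stochastic Functional Differential Equations: Exact Errors and Optimal Rates}
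\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when, and how fast, the solution of a hybrid stochastic functional differential equation (SFDE) with infinite delay is recovered by cutting its memory at length $k$. For locally Lipschitz coefficients, the error is pathwise comparable with an explicit residual. This gives a necessary and sufficient condition for convergence. Under the hypotheses of the convergence theorem of Li, Li, Mao and Song, it also gives the optimal almost sure exponential rate, with no monotonicity condition. For moments we prove matching upper and lower bounds. In particular, we characterise the growth of the local Lipschitz constants that guarantees exponential convergence.
\end{abstract}

\section{Introduction}

Populations, materials and markets often respond to their whole history, under noise and under sudden changes of regime. Hybrid stochastic functional differential equations (SFDEs) with infinite delay are a standard model for them. A computer can hold only a finite stretch of the past, so the memory is usually cut at some length $k$. One then needs to know how far the solution $x^k$ of the truncated equation is from the true solution $x$.

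Li, Li, Mao and Song \cite{LLMS} gave a general answer. Their main theorem \cite[Theorem 3.4]{LLMS} assumes a Khasminskii-type condition for the $p$th moment, $p>2$. It also assumes a local Lipschitz condition, with constants $K_h$ on balls of radius $h$, relative to a measure having an exponential moment of order $b>r$. Here $r$ is the weight of the phase space. The conclusion, which carries no rate, is
\begin{equation}\label{old}
\lim_{k\to\infty}\sup_{0\le t\le T}\E|x(t)-x^k(t)|^q=0,\qquad 2\le q<p .
\end{equation}
Exponential rates are derived in \cite[Theorem 3.6]{LLMS} from an additional global condition of monotonicity type. One may hope that this condition is superfluous, that $q=p$ is allowed, and that convergence needs nothing beyond the assumptions for well-posedness. We find exactly how much of this is true.

Three lines of earlier work are relevant.
\begin{itemize}
\item Explicit schemes for superlinear equations were built on the truncation in \cite{ZXM,LLM,LSHLM}. Closest to us is \cite{LSHLM}. It proves convergence with the supremum inside the expectation, under a local Lipschitz condition in the phase space norm, for linearly growing diffusion and uniformly continuous initial data. Its rates use a global one-sided condition on the drift and a globally Lipschitz diffusion.

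\item For equations without delay, errors were related to residuals by Jacod and Protter \cite{JP} and by Hutzenthaler and Jentzen \cite{HJ}. Gy\"ongy \cite{G} obtained almost sure rates by localisation. Logarithmic growth of local Lipschitz constants is a known sufficient condition for strong estimates \cite{FIZ,YM}.

\item Without monotonicity, moments may depend very irregularly on the data \cite{HHJ}. For additive noise and polynomially growing derivatives, logarithmic continuity in the initial value was proved in \cite{JKMY1}, and H\"older continuity was disproved in \cite{JKMY2}. We borrow from \cite{JMY,JKMY2} the device of letting different coordinates act on successive time intervals.
\end{itemize}

The contributions of this paper are the following.
\begin{itemize}
\item Under the local Lipschitz condition and non-explosion alone, the error is bounded above and below, path by path, by a residual computed along $x$ (Theorem \ref{Tmain}). This yields a necessary and sufficient condition for \eqref{old} (Theorem \ref{Tconv}).

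\item Under the hypotheses of \cite[Theorem 3.4]{LLMS}, and even when $b=r$,
\[
\sup_{0\le t\le T}|x(t)-x^k(t)|=o\big(e^{-(b-r)k}\big)\quad\hbox{a.s.}
\]
This order is optimal (Theorem \ref{Tas} and Proposition \ref{Plin}).

\item Moments of the error decay exponentially for all such equations with $b>r$ and $K_h=O(\kappa(h))$ if and only if
\[
\kappa(h)=O\Big(\int_1^h\frac{\dd v}{v\kappa(v)}\Big).
\]
For $K_h=O(h^\lambda)$ the optimal bound is
\[
\E\sup_{0\le t\le T}|x(t)-x^k(t)|^q=O\big(k^{-(p-q)/(2\lambda)}\big).
\]
For every $\kappa$ we find the order of the logarithm of the worst error (Theorems \ref{Tup} and \ref{Tlow}).

\item Assertion \eqref{old} is false for $q=p$. It is also false under the well-posedness assumptions alone (Propositions \ref{Pend} and \ref{Pxi}).
\end{itemize}

Section 2 fixes the setting. Section 3 develops the approximation theory, and Section 4 constructs the equations that show its optimality. Section 5 computes the exact exponential rates for the two models simulated in \cite{LLMS}.

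\section{Preliminaries}

We write $|\cdot|$ for the Euclidean or trace norm, $\RR_+=[0,\infty)$, $\RR_-=(-\infty,0]$, and $\delta_u$ for the Dirac measure at $u$. For a process $X$, put $X^*(t)=\sup_{0\le s\le t}|X(s)|$. On a filtered probability space satisfying the usual conditions, let $B$ be an $m$-dimensional Brownian motion. Let $\theta$ be an adapted right-continuous Markov chain, independent of $B$, on a finite set $\SM$ with generator $(\gamma_{ij})$.

Fix $r>0$. The phase space $\CC_r$ consists of the continuous $\f:\RR_-\to\RR^n$ with
\[
\|\f\|_r=\sup_{u\le0}e^{ru}|\f(u)|<\infty .
\]
Let $\CC_r^0$ be the subspace on which $e^{ru}\f(u)\to0$ as $u\to-\infty$. Let $\CP_b$ be the set of probability measures $\mu$ on $\RR_-$ with $\mu^{(b)}=\int e^{-bu}\mu(\dd u)<\infty$.

With $x_t(u)=x(t+u)$, we study the hybrid SFDE
\begin{equation}\label{sfde}
\dd x(t)=f(x_t,\theta(t),t)\dd t+g(x_t,\theta(t),t)\dd B(t),\qquad x_0=\xi\in\CC_r .
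\end{equation}
For an integer $k\ge1$ let $(\pi_k\f)(u)=\f(u\vee(-k))$. The map $\pi_k$ is linear and $\|\pi_k\f\|_r\le\|\f\|_r$. The truncated SFDE is
\begin{equation}\label{sfdek}
\dd x^k(t)=f(\pi_kx^k_t,\theta(t),t)\dd t+g(\pi_kx^k_t,\theta(t),t)\dd B(t),\qquad x^k_0=\xi .
\end{equation}
As in \cite{LLMS}, $f$ and $g$ are Borel measurable, and $f(0,i,t)$ and $g(0,i,t)$ are bounded. The integrands in \eqref{sfde} are understood to be progressively measurable. We often omit the last two arguments of $f$ and $g$.

\begin{assp}\label{A1}
For each $h>0$ there is $\bar K_h\ge1$ such that
\[
|f(\f,i,t)-f(\phi,i,t)|\vee|g(\f,i,t)-g(\phi,i,t)|\le\bar K_h\|\f-\phi\|_r
\]
for all $(i,t)$ whenever $\|\f\|_r\vee\|\phi\|_r\le h$.
\end{assp}

Under this assumption $x$ and $x^k$ denote the maximal local solutions (see \cite[Section 2]{LLMS}). We call $x$ \emph{global} if it almost surely does not explode. For $V(x,i,t)$ of class $C^{2,1}$, set
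\[
\CL V(\f,i,t)=V_t+V_xf+\tfrac12{\rm trace}(g^TV_{xx}g)+\sum_j\gamma_{ij}V(\f(0),j,t).
\]
Here $f,g$ are evaluated at $(\f,i,t)$ and the derivatives of $V$ at $(\f(0),i,t)$.

\begin{assp}\label{A2}
There are positive constants $p,b_1,b_2,K$, a function $V\in C^{2,1}$, continuous functions $W_1,W_2:\RR^n\times\RR\to\RR_+$ and measures $\mu_j\in\CP_{rb_j}$, $j=1,2$, with the following properties. Each $W_j(x,u)/(1+|x|^{b_j})$ is bounded on $\RR^n\times\RR_-$. For $t\ge0$ we have $|x|^p\le W_1(x,t)\le V(x,i,t)$ and
\begin{align*}
\CL V(\f,i,t)\le{}&K+K\int W_1(\f(u),t+u)\mu_1(\dd u)\\
&-W_2(\f(0),t)+\int W_2(\f(u),t+u)\mu_2(\dd u).
\end{align*}
\end{assp}

\begin{assp}\label{A3}
There are $b\ge r$, $\mu\in\CP_b$ and constants $K_h$, $h>0$, such that
\[
|f(\f,i,t)-f(\phi,i,t)|\vee|g(\f,i,t)-g(\phi,i,t)|\le K_h\int|\f(u)-\phi(u)|\mu(\dd u)
\]
for all $(i,t)$ whenever $\|\f\|_r\vee\|\phi\|_r\le h$.
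\end{assp}

Assumption \ref{A3} implies Assumption \ref{A1} with $\bar K_h=1\vee\mu^{(r)}K_h$. The hypotheses of \cite[Theorem 3.4]{LLMS} are Assumption \ref{A2} with $p>2$ and Assumption \ref{A3} with $b>r$. We use the following result, established in \cite[Theorems 2.3 and 3.1]{LLMS} and their proofs.

\begin{theorem}\label{Tcite}
Under Assumptions \ref{A1} and \ref{A2}, $x$ is global, and $x^k$ exists on $[0,T]$ whenever $k\ge T$. For each $T>0$ there is $C_T$ such that
\begin{equation}\label{tail}
\PP(x^*(T)\ge h)\vee\PP((x^k)^*(T)\ge h)\le C_Th^{-p},\qquad h>0,\ k\ge T .
\end{equation}
\end{theorem}

Below, $T>0$ is arbitrary. The letter $C$ denotes positive constants that do not depend on $k$ or $h$ and may change from line to line.

\section{Approximations by truncated SFDEs}

\subsection{The error and the residual}

The \emph{residual} is the amount by which the true solution fails to solve \eqref{sfdek}:
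\begin{equation}\label{res}
R^k(t)=\int_0^t[f(x_s)-f(\pi_kx_s)]\dd s+\int_0^t[g(x_s)-g(\pi_kx_s)]\dd B(s).
\end{equation}
It does not involve $x^k$. Put
\[
\CR_k(t)=(R^k)^*(t),\qquad \CE_k(t)=(x-x^k)^*(t),
\]
with $\CE_k(t)=\infty$ if $x^k$ has exploded by time $t$. Define the stopping times
\[
\tau_h=\inf\{t\ge0:|x(t)|\ge h\},\quad\sigma_k=\inf\{t\ge0:\CE_k(t)\ge1\},\quad\rho_{k,h}=T\wedge\tau_h\wedge\sigma_k .
\]
If $h>\|\xi\|_r$ and $s\le\rho_{k,h}$, then $\|x_s\|_r\vee\|x^k_s\|_r\le h+1$.

The usual Gronwall argument compares moments of the error and of the residual. We apply it to their quotient instead.

\begin{lemma}\label{Lkey}
Let $X=R+N$, where $R$ is continuous and adapted and $N(t)=\int_0^t\alpha\,\dd s+\int_0^t\beta\,\dd B$. Suppose that $|\alpha(s)|\vee|\beta(s)|\le LX^*(s)$ on $[0,T]$ for a constant $L\ge1$. Then there is a random variable $\Theta\ge1$ such that
\begin{equation}\label{key1}
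\Theta^{-1}R^*(t)\le X^*(t)\le\Theta R^*(t)\quad(t\le T),\qquad
\E\Theta^w\le2^{w+1}e^{22w^2L^2T}\quad(w\ge2).
\end{equation}
If, in addition, $R$ is an It\^o process with $R(0)=0$ whose coefficients are bounded by a constant $\eta$, then
\begin{equation}\label{key2}
\|X^*(T)\|_{L^w}\le Ce^{CL^2}\eta,
\end{equation}
where $C$ does not depend on $L$ or $\eta$.
\end{lemma}

\begin{proof}
Let $A$ be either $R^*$ or $X^*$. In both cases $A$ is continuous and non-decreasing, and $|\alpha|\vee|\beta|\le L(A+N^*)$. For $\e>0$ put $Z=N/(A+\e)$. Then
\[
\dd Z=\frac{\alpha}{A+\e}\dd t+\frac{\beta}{A+\e}\dd B-\frac{Z}{A+\e}\dd A .
\]
Since $A$ is non-decreasing, $N^*/(A+\e)\le Z^*$. The first two coefficients are therefore bounded by $L(1+Z^*)\le\sqrt2L(1+(Z^*)^2)^{1/2}$.

Apply the It\^o formula to $Q=(1+|Z|^2)^{w/2}$. The term in $\dd A$ is non-positive, so
\[
Q(t)\le1+2w^2L^2\int_0^tQ^*(s)\dd s+M(t),
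\]
where $M$ is a continuous local martingale with $\dd\langle M\rangle\le2w^2L^2(Q^*)^2\dd t$. Stop at the first time $Q$ reaches a large level. The Burkholder--Davis--Gundy and Young inequalities give
\[
\E M^*(t)\le3\sqrt2\,wL\,\E\Big(Q^*(t)\int_0^tQ^*\dd s\Big)^{1/2}\le\frac12\E Q^*(t)+9w^2L^2\int_0^t\E Q^*\dd s .
\]
Using the Gronwall inequality and removing the stopping, we get $\E Q^*(T)\le2e^{22w^2L^2T}$. Hence $\E(1+Z^*(T))^w\le2^we^{22w^2L^2T}$.

As $\e\downarrow0$, $1+Z^*(T)$ increases to a random variable $\Theta_A$ with the same moment bound. From $N^*\le Z^*(T)(A+\e)$ we get $A+N^*\le\Theta_AA$ on $[0,T]$. Since $X^*\le R^*+N^*$ and $R^*\le X^*+N^*$, assertion \eqref{key1} holds with $\Theta=\Theta_{R^*}\vee\Theta_{X^*}$. Finally, \eqref{key2} follows from the H\"older inequality and $\|R^*(T)\|_{L^{2w}}\le C\eta$.
\end{proof}

\begin{theorem}\label{Tmain}
Let Assumption \ref{A1} hold and let $x$ be global. Then there are random variables $\Theta_k\ge1$ such that, almost surely,
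\begin{equation}\label{two}
\Theta_k^{-1}\big(1\wedge\CR_k(t)\big)\le1\wedge\CE_k(t)\le\Theta_k\big(1\wedge\CR_k(t)\big),\qquad t\le T,\ k\ge1 .
\end{equation}
The sequence $(\Theta_k)$ is bounded in probability, and $\log\Theta_k=O(\sqrt{\log k})$ a.s.
\end{theorem}

\begin{proof}
Let $\Theta_k$ be the infimum of the numbers in $[1,\infty)$ for which \eqref{two} holds. Fix $h>\|\xi\|_r$ and put $L=\bar K_{h+1}$. Up to time $\rho_{k,h}$ we have $x-x^k=R^k+N$, where $N$ has the coefficients
\[
f(\pi_kx_s)-f(\pi_kx^k_s)\quad\hbox{and}\quad g(\pi_kx_s)-g(\pi_kx^k_s).
\]
They are bounded by $L\|x_s-x_s^k\|_r\le L\CE_k(s)$. Lemma \ref{Lkey} thus applies to the stopped processes and provides a variable $\Theta$.

On $\{\tau_h>T\}$, inequality \eqref{two} holds with this $\Theta$. For $t\le\sigma_k$ this is immediate from \eqref{key1}. For $t>\sigma_k$ the middle term equals $1$, and $\Theta\CR_k(t)\ge\Theta\CR_k(\sigma_k)\ge1$. Consequently
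\[
\E\big(\Theta_k^w\II_{\{\tau_h>T\}}\big)\le2^{w+1}e^{22w^2L^2T},\qquad w\ge2 .
\]
As $\PP(\tau_h>T)\to1$ when $h\to\infty$, the sequence is bounded in probability. Now take $w=\sqrt{\log k}$ and $a=22L^2T+3$. For large $k$ the Markov inequality gives
\[
\PP(\log\Theta_k>aw,\ \tau_h>T)\le2^{w+1}k^{-3}\le k^{-2}.
\]
The Borel--Cantelli lemma, applied for each integer $h>\|\xi\|_r$, completes the proof.
\end{proof}

\subsection{A criterion for asymptotic approximation}

\begin{theorem}\label{Tconv}
Let Assumption \ref{A1} hold and let $x$ be global. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\CR_k(T)\to0$ in probability;
\item[\rm(ii)] $\CE_k(T)\to0$ in probability.
\end{itemize}
Under Assumption \ref{A2}, they are also equivalent to each of:
\begin{itemize}
\item[\rm(iii)] $\E\,\CE_k(T)^q\to0$ for every $q\in(0,p)$;
\item[\rm(iv)] $x^k(t)\to x(t)$ in probability for every $t\le T$.
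\end{itemize}
Condition {\rm(i)} holds whenever $\xi\in\CC_r^0$. It holds for every $\xi\in\CC_r$ if $f\circ\pi_k\to f$ and $g\circ\pi_k\to g$ pointwise, and in particular under Assumption \ref{A3}.
\end{theorem}

\begin{proof}
Theorem \ref{Tmain} shows that (i) and (ii) are equivalent. By \eqref{tail}, the variables $\CE_k(T)^q$, $k\ge T$, are uniformly integrable for $q<p$. So (ii) implies (iii), which clearly implies (iv).

Assume (iv). Until $|x|\vee|x^k|$ reaches $h$, the coefficients of $x-x^k$ are bounded independently of $k$. By the Kolmogorov criterion the stopped processes are tight in $C([0,T];\RR^n)$. By \eqref{tail}, so are the processes $x-x^k$, $k\ge T$. Their finite-dimensional distributions converge to those of the zero process, and (ii) follows.

If $\xi\in\CC_r^0$, then for $s\le T\le k$,
\[
\|x_s-\pi_kx_s\|_r\le2\sup_{v\le T-k}e^{rv}|\xi(v)|\to0 .
\]
Thus, in both cases listed in the theorem, the integrands in \eqref{res} tend to zero. They are uniformly bounded up to $\tau_h$, so (i) follows from the Doob inequality and dominated convergence. Lastly, under Assumption \ref{A3},
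\begin{equation}\label{Delta}
\int|\f-\pi_k\f|\dd\mu\le2\|\f\|_r\Delta_k,\qquad\hbox{where }\ \Delta_k:=\int_{(-\infty,-k)}e^{-ru}\mu(\dd u)\to0 .
\end{equation}
This gives the pointwise convergence.
\end{proof}

\subsection{Almost sure approximations with exponential order}

For $s\le T\le k$, the truncation of $x_s$ affects only values of $\xi$. Under Assumption \ref{A3} we therefore have, as in \eqref{Delta},
\begin{equation}\label{defect}
|f(x_s)-f(\pi_kx_s)|\vee|g(x_s)-g(\pi_kx_s)|\le2\|\xi\|_rK_h\Delta_k\quad\hbox{if }\|x_s\|_r\le h .
\end{equation}
Note that $\Delta_k\le\mu^{(b)}e^{-(b-r)k}$.

\begin{theorem}\label{Tas}
Let Assumption \ref{A3} hold and let $x$ be global. Then
\[
\lim_{k\to\infty}e^{(b-r)k}\sup_{0\le t\le T}|x(t)-x^k(t)|=0\quad\hbox{a.s.}
\]
\end{theorem}

\begin{proof}
Fix $h>\|\xi\|_r$ and integers $l>j\ge T$. Let $\rho=\min_{j\le k\le l}\rho_{k,h}$. Below, $C_h$ does not depend on $j,k,l$. By \eqref{key2} and \eqref{defect}, $\E\,\CE_j(\rho)\le C_h\Delta_j$.

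For $j\le k<l$, write $x^{k+1}-x^k=R+N$ up to time $\rho$. Here $R$ has the drift $f(\pi_{k+1}x_s^{k+1})-f(\pi_kx_s^{k+1})$ and $N$ has the drift $f(\pi_kx_s^{k+1})-f(\pi_kx_s^k)$. Their diffusion coefficients are formed from $g$ in the same way. We have
\[
|\pi_{k+1}\f(u)-\pi_k\f(u)|\le2\|\f\|_re^{r(k+1)}\II_{\{u<-k\}},
\]
so \eqref{key2} gives $\E(x^{k+1}-x^k)^*(\rho)\le C_he^{rk}\mu((-\infty,-k))$. Summing a geometric series under the integral shows that
\[
\sum_{k\ge j}e^{rk}\mu((-\infty,-k))\le\frac{\Delta_j}{1-e^{-r}} .
\]
By telescoping, $\E\max_{j\le k\le l}\CE_k(\rho)\le C_h\Delta_j$. On $\{\tau_h>T\}$ this maximum equals $\max_{j\le k\le l}(1\wedge\CE_k(T))$. Letting $l\to\infty$, we obtain
\[
\E\Big(\II_{\{\tau_h>T\}}\sup_{k\ge j}\big(1\wedge\CE_k(T)\big)\Big)\le C_h\Delta_j .
\]
Since $h$ is arbitrary, $\CE_k(T)\to0$ a.s. This is the assertion when $b=r$. If $b>r$, then $\sum_je^{(b-r)j}\Delta_j\le C\mu^{(b)}$ by the Fubini theorem. Hence $\sum_je^{(b-r)j}(1\wedge\CE_j(T))<\infty$ a.s., and the assertion follows again.
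\end{proof}

\subsection{Approximations in moments}

From here to the end of Section 4, fix $p\ge2$, $q\in(0,p)$ and $b>r$. Let $\kappa:\RR_+\to[1,\infty)$ be continuous, non-decreasing and unbounded. Denote by $\CS(\kappa)$ the class of all SFDEs \eqref{sfde}, in any dimension, that satisfy Assumptions \ref{A2} and \ref{A3} with $\sup_hK_h/\kappa(h)<\infty$. Every equation covered by \cite[Theorem 3.4]{LLMS} lies in such a class. For $h\ge1$ and $v\ge\kappa(1)^2$ define
\begin{gather*}
D(h)=\int_1^h\frac{\dd s}{s\kappa(s)},\qquad\Gamma(h)=D(h)^2+\log h,\qquad\ell=\limsup_{h\to\infty}\frac{\kappa(h)}{D(h)},\\
H(v)=\max\{h\ge1:\kappa(h)^2\le v\},\qquad\Lambda(v)=v\wedge\Gamma(H(v)).
\end{gather*}
Then $\kappa(H(v))^2=v$, and both $H$ and $\Lambda$ increase to infinity.

\begin{lemma}\label{Lexit}
For each SFDE in $\CS(\kappa)$ there is $c_0>0$ such that $\PP(\tau_h\le T)\le Ce^{-c_0\Gamma(h)}$ for all $h\ge1$.
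\end{lemma}

\begin{proof}
Put $Q(t)=1+\|\xi\|_r^2+|x(t)|^2$ and $S=Q^*$. Since $\|x_t\|_r\le\sqrt{S(t)}$, we have $|f(x_t)|\vee|g(x_t)|\le C\sqrt S\kappa(\sqrt S)$. So the drift of $Q$ is at most $CS\kappa(\sqrt S)^2$, and its diffusion coefficient is bounded by $CS\kappa(\sqrt S)$.

Let $F(v)=D(\sqrt v)$, so that $F'(v)=1/(2v\kappa(\sqrt v))$. The Az\'ema--Yor identity \cite{AY} reads
\[
F(S(t))=F(S(0))+F'(S(t))(S(t)-Q(t))+\int_0^tF'(S)\dd Q .
\]
For $F\in C^2$ it follows by integration by parts from $(S-Q)\dd S=0$, and it extends to $F\in C^1$ by approximation. The middle term on the right lies in $[0,1/2]$, and $\kappa(\sqrt S)\ge1$ is non-decreasing. Hence
\[
D\big(\sqrt{S(t)}\big)\le C_1\kappa\big(\sqrt{S(t)}\big)+M(t),\qquad t\le T,
\]
where $C_1\ge D(\sqrt{S(0)})$ is a constant and $M$ is a continuous martingale with $M(0)=0$ and $\langle M\rangle(T)\le C$. Therefore
\begin{equation}\label{Mstar}
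M^*(T)\ge D(v)-C_1\kappa(v)\quad\hbox{on }\{\tau_h\le T\},\qquad1\le v\le h .
\end{equation}
Indeed, this is trivial for $v\le\sqrt{S(0)}$. Otherwise we use a time at which $\sqrt S=v$.

We may assume that $h$ is large. Take $v=h\wedge H(\log h)$. Then $\kappa(v)\le\sqrt{\log h}$, and $\kappa\ge\sqrt{\log h}$ on $(v,h]$, so that $D(h)-D(v)\le\sqrt{\log h}$. The right side of \eqref{Mstar} is thus at least $D(h)-(C_1+1)\sqrt{\log h}$.

If $D(h)\ge2(C_1+1)\sqrt{\log h}$, the exponential martingale inequality gives $\PP(\tau_h\le T)\le2e^{-D(h)^2/C}$, and $\Gamma(h)\le2D(h)^2$. Otherwise $\Gamma(h)\le C\log h$, and we use \eqref{tail}.
\end{proof}

\begin{theorem}\label{Tup}
For each SFDE in $\CS(\kappa)$ and each $T>0$ there is $c>0$ such that the following hold for all large $k$.
\begin{itemize}
\item[\rm(i)] $\E\,\CE_k(T)^q\le e^{-c\Lambda(ck)}$.
\item[\rm(ii)] If $\ell<\infty$, then $\E\,\CE_k(T)^q\le e^{-ck}$. If $\ell=0$, then $\E\,\CE_k(T)^q\le e^{-q(b-r)k+o(k)}$.
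\item[\rm(iii)] If $\kappa(h)\ge h^\lambda$ for some $\lambda>0$ and all large $h$, then $\E\,\CE_k(T)^q\le CH(ck)^{q-p}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $k\ge T$, $h\ge\|\xi\|_r+2$, $\rho=\rho_{k,h-1}$ and $w=2\vee\frac{pq}{p-q}$. By \eqref{key2} and \eqref{defect},
\[
\vartheta:=\|\CE_k(\rho)\|_{L^w}\le Ce^{C\kappa(h)^2}\Delta_k .
\]
Let $\Omega_1=\{\tau_{h-1}\wedge\sigma_k\le T\}$. Outside $\Omega_1$ we have $\rho=T$, so the complement contributes at most $\vartheta^q$ to $\E\,\CE_k(T)^q$. Moreover,
\[
\PP(\Omega_1)\le\PP(\tau_{h-1}\le T)+\PP(\CE_k(\rho)\ge1)\le\PP(\tau_{h-1}\le T)+\vartheta^{pq/(p-q)},
\]
and \eqref{tail} gives
\[
\E\big(\CE_k(T)^q\II_{\Omega_1}\big)\le\int_0^\infty qv^{q-1}\big(\PP(\Omega_1)\wedge Cv^{-p}\big)\dd v\le C\PP(\Omega_1)^{1-q/p}.
\]
We bound $\PP(\tau_{h-1}\le T)$ by \eqref{tail} and by Lemma \ref{Lexit}, noting that $\Gamma(h-1)\ge\Gamma(h)/2-2$. This gives constants $c',C_2>0$ with
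\[
\E\,\CE_k(T)^q\le C\big(h^{q-p}\wedge e^{-c'\Gamma(h)}\big)+Ce^{C_2\kappa(h)^2-q(b-r)k}.
\]
For any $\e>0$ and large $k$ we may take $h=H(\e k)$. Then
\begin{equation}\label{up}
\E\,\CE_k(T)^q\le C\big(H(\e k)^{q-p}\wedge e^{-c'\Gamma(H(\e k))}\big)+Ce^{-(q(b-r)-C_2\e)k}.
\end{equation}
Choosing $C_2\e<q(b-r)$ proves (i). It also proves (iii), because there $H(\e k)\le(\e k)^{1/\lambda}$ and the last term is negligible.

If $\ell<\infty$, then $\Gamma(H(v))\ge D(H(v))^2\ge v/(\ell+1)^2$ for large $v$, so (i) gives exponential decay. If $\ell=0$, then $\Gamma(H(\e k))/k\to\infty$ for every $\e>0$, and we let $\e\downarrow0$ in \eqref{up}.
\end{proof}

\section{Extremal classes of SFDEs}

We now show that the results of Section 3 are optimal. In all the examples $B$ is scalar and the coefficients do not depend on $\theta$.

\subsection{Global Lipschitz}

In this subsection $g=0$ and $f$ is bounded. Assumption \ref{A2} then holds for every $p$, with $V=W_1=(1+|x|^2)^{p/2}$, $W_2=0$ and $\mu_1=\mu_2=\delta_0$. Together with Theorem \ref{Tconv}, the first example shows that $\CC_r^0$ is exactly the set of initial data for which Assumptions \ref{A1} and \ref{A2} ensure convergence.

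\begin{prop}\label{Pxi}
There is a bounded, globally Lipschitz $f$ such that, for all $\xi\in\CC_r\setminus\CC_r^0$ and $t>0$, $x^k(t)$ does not converge to $x(t)$.
\end{prop}

\begin{proof}
The seminorm $[\f]=\limsup_{u\to-\infty}e^{ru}|\f(u)|$ is at most $\|\f\|_r$. Let $f(\f)$ be $1\wedge[\f]$ times a fixed unit vector. As $[\pi_k\f]=0$, we have $x^k(t)=\xi(0)$ for all $k$. But $[x_s]=e^{-rs}[\xi]>0$, so $x(t)\ne\xi(0)$.
\end{proof}

\begin{prop}\label{Plin}
Let $a_k>0$ and $\liminf_ka_ke^{(b-r)k}=0$. Then there is a scalar equation, belonging to every class $\CS(\kappa)$, with $\limsup_k|x(1)-x^k(1)|/a_k=\infty$.
\end{prop}

\begin{proof}
Choose $k_1<k_2<\cdots$ with $a_{k_j}e^{(b-r)k_j}\le4^{-j}$. Let $\mu\in\CP_b$ be proportional to $\sum_j2^{-j}e^{-bk_j}\delta_{-k_j-1}$. Take $f(\f)=\mu^{(r)}\wedge\int|\f|\dd\mu$ and $\xi(u)=e^{-ru}$. On $[0,1]$ both drifts depend only on $\xi$, and the cap $\mu^{(r)}$ is inactive. Hence
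\[
x(1)-x^k(1)=\int_0^1e^{-rs}\dd s\int_{(-\infty,-k)}(e^{-ru}-e^{rk})\mu(\dd u).
\]
For $k=k_j$ this is at least $C^{-1}2^{-j}e^{-(b-r)k_j}\ge C^{-1}2^ja_{k_j}$.
\end{proof}

So neither the order in Theorem \ref{Tas} nor the exponent $q(b-r)$ in Theorem \ref{Tup}(ii) can be improved.

\subsection{Highly nonlinear SFDEs}

The next equations work in three stages. On $[0,1]$ the truncation creates an exponentially small error. On $[1,2]$ one coordinate becomes large with small probability. On $[3,4]$ that coordinate sets the strength of a noise which amplifies the error.

Call a scalar equation
\[
\dd y=f_0(y,t)\dd t+g_0(y,t)\dd B,\qquad y(0)=1,
\]
a \emph{driver} if it has the following two properties.
\begin{itemize}
\item The coefficients vanish for $t\notin(1,2)$ and for $y=0$. They are Lipschitz in $y\in[-h,h]$ with constant $C\kappa(h)$.
\item There is $V_0\in C^{2,1}$ with $V_0\ge|y|^p$ and $\CL_0V_0:=\partial_tV_0+f_0\partial_yV_0+\frac12g_0^2\partial_y^2V_0\le0$.
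\end{itemize}
We write $Y=y(2)$. Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{lemma}\label{Lamp}
For every driver and every $c>0$ there is a three-dimensional SFDE in $\CS(\kappa)$ with the following property. For all large $k$, $|x(4)-x^k(4)|\ge e^{-(b+1)k}$ a.s., and
\begin{equation}\label{amp}
\E|x(4)-x^k(4)|^q\ge(h\wedge e^k)^q\,\PP(Y\ge2h)\quad\hbox{whenever }h\ge1,\ \kappa(h)^2\ge ck .
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(y,z)\in\RR\times\RR^2$ and take $\xi(u)=(e^{-ru},0,0)$. Let $\nu\in\CP_b$ have the density $(b+1)e^{(b+1)(u+1)}$ on $(-\infty,-1]$. Put
\begin{equation}\label{psi}
\psi(\f,t)=\II_{[0,1]}(t)\Big(1\wedge\int|\f_1(u)-e^{-r(t+u)}|\nu(\dd u)\Big).
\end{equation}
Let $J$ be the rotation of $\RR^2$ by a right angle, $\bar\kappa(v)=v^{-1}\int_0^v\kappa(s)\dd s$, and $a^2=8(b+2)/c$. Let $y$ follow the driver, and let
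\[
\dd z=\psi(x_t,t)(1,0)^T\dd t+\II_{[3,4]}(t)\,a\,\bar\kappa(|y|)\,\chi(|z|/|y|)\,Jz\,\dd B,
\]
where the last coefficient is $0$ for $y=0$.

We first verify Assumption \ref{A3}. The map $(y,z)\mapsto\chi(|z|/|y|)Jz$ is homogeneous of degree one and smooth off the origin. So it is globally Lipschitz, and its norm is at most $2|y|$. Also
\[
\kappa(v/2)/2\le\bar\kappa(v)\le\kappa(v),\qquad0\le v\bar\kappa'(v)\le\kappa(v).
\]
The assumption therefore holds with $\mu=(\delta_0+\nu)/2$ and $K_h=C\kappa(h)$.

For Assumption \ref{A2}, define
\begin{align*}
U_0&=2^{p/2}\big(V_0(y,t)+(1+|z|^2)^{p/2}\big),\\
U_1&=\Big(1+y^2+\Big[1-\chi\Big(\frac{|z|}{2\sqrt{1+y^2}}\Big)\Big]|z|^2\Big)^{p/2},\\
V&=17^{p/2}\big(\chi(t-1)U_0+(1-\chi(t-1))U_1\big).
\end{align*}
We have $17^{-p/2}(1+|x|^2)^{p/2}\le U_1\le(1+|x|^2)^{p/2}\le U_0$, so $V\ge|x|^p$. For $t\le2$, $\CL V\le C(1+|z|^2)^{p/2}$, because $\CL_0V_0\le0$ and $0\le\psi\le1$. For $2<t<3$ all coefficients vanish and $\CL V=\partial_tV\le0$. For $t\ge3$ the noise acts on $z$ alone, and only where $|z|<2|y|$. There $U_1$ does not depend on $z$, so $\CL V=0$. Thus Assumption \ref{A2} holds with $W_1=|x|^p$, $W_2=0$ and $\mu_1=\mu_2=\delta_0$.

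We now compare the solutions, whose first coordinates coincide. Since $\psi(x_t,t)=0$, the true solution has $z\equiv0$. For the truncated equation and $t\le1$, the integral in \eqref{psi} equals
\[
e^{-rt}\int_{-\infty}^{-k}(e^{-ru}-e^{rk})\nu(\dd u)=\frac{re^{b+1}}{b+1-r}\,e^{-rt}e^{-(b+1-r)k}.
\]
So $\eta_k:=|z^k(1)|=|z^k(3)|$ is deterministic, and $\eta_k\ge e^{-(b+1)k}$ for large $k$. As $z^TJz=0$, the It\^o formula on $[3,4]$ gives
\[
\dd|z^k|^2=a^2\bar\kappa(|Y|)^2\chi(|z^k|/|Y|)^2|z^k|^2\dd t .
\]
Hence $|z^k|$ is non-decreasing, and $|z^k(4)|\ge|Y|\wedge\big(\eta_k\exp(a^2\bar\kappa(|Y|)^2/2)\big)$. If $Y\ge2h$ and $\kappa(h)^2\ge ck$, the exponent is at least $a^2ck/8=(b+2)k$. In that case $|z^k(4)|\ge h\wedge e^k$, which proves \eqref{amp}.
\end{proof}

It remains to find drivers with heavy tails. The first one matches Lemma \ref{Lexit}, and the second matches \eqref{tail}.

\begin{lemma}\label{Ld1}
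There are a driver and a constant $C_3$ such that $\PP(Y\ge2h)\ge e^{-C_3\Gamma(h)}$ for all $h\ge e$.
\end{lemma}

\begin{proof}
Let $\tilde\kappa(v)=\kappa(v)\wedge\sqrt{\log(e+v^2)}$ and $G(y)=\int_0^y\tilde\kappa(|v|)\dd v$. Take $f_0=0$ and $g_0=\e G(y)\II_{(1,2)}(t)$. Let $V_0=(e+y^2)^{\beta(t)}$ with $\beta(t)=p/2+e^{-t}$. Since $G(y)^2\le y^2\log(e+y^2)$,
\[
\CL_0V_0\le\big(-e^{-t}+2\e^2\beta(t)^2\II_{(1,2)}(t)\big)V_0\log(e+y^2).
\]
This is non-positive for a small $\e\in(0,1]$, which we fix. We thus have a driver, and its solution is positive.

Put $\Psi(y)=\int_1^y\dd v/G(v)$ and $U=\Psi(y)$. Then $U(1)=0$ and, on $[1,2]$,
\[
\dd U=\e\,\dd B-\tfrac12\e^2\tilde\kappa(y)\dd t .
\]
Comparing derivatives shows that $\Psi(y)\ge\sqrt{\log(e+y^2)}-2$ for $y\ge1$. So $\tilde\kappa(y)\le2+U^+$ at all times.

Let $u=\Psi(2h)$, and consider the event
\[
\Omega_2=\big\{|\e(B(t)-B(1))-(2u+6)(t-1)|\le1\hbox{ for all }t\in[1,2]\big\}.
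\]
The Cameron--Martin formula and the Jensen inequality give $\PP(\Omega_2)\ge C^{-1}e^{-(2u+6)^2/(2\e^2)}$. Let $t_0$ be the last time in $[1,2]$ at which $U\ge u+2$, and let $t_0=1$ if there is none. On $(t_0,2]$ the drift of $U$ is at least $-(u+4)$. In either case we get, on $\Omega_2$,
\[
U(2)\ge U(t_0)+(u+2)(2-t_0)-2\ge u,
\]
that is, $Y\ge2h$. Finally, $G(v)\ge\frac v2\tilde\kappa(\frac v2)$ implies
\[
u\le2\int_{1/2}^h\frac{\dd v}{v\tilde\kappa(v)}\le2\log2+2D(h)+4\sqrt{\log h}.
\]
Hence $(2u+6)^2\le C\Gamma(h)$, and the assertion follows.
\end{proof}

\begin{lemma}\label{Ld2}
Let $\kappa(h)\ge h^\lambda$ for some $\lambda>0$ and all large $h$. Then there are constants $c_j>0$, $j\ge1$, with the following property. For every sequence with $h_1\ge2$ and $h_{j+1}\ge4h_j$, there is a driver such that $\PP(Y\ge h_j)\ge c_jh_j^{-p}$ for all $j$.
\end{lemma}

\begin{proof}
Choose an integer $d\ge3$ so large that $\alpha=(d-2)/p$ satisfies $2/\alpha\le\lambda$. Let $I_j=[1+2^{-j},1+2^{1-j})$ and
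\[
\Sigma(y,t)=\alpha|y|^{1/\alpha}\sum_{j\ge1}\chi\Big(\frac{|y|}{2h_j}\Big)\II_{I_j}(t).
\]
Consider
\begin{equation}\label{bes}
\dd y=-\tfrac12(p-1)\Sigma^2y\,\dd t+\Sigma y\,\dd B .
\end{equation}
The local Lipschitz constants are $O(1+h^{2/\alpha})$, and $\CL_0|y|^p=0$. So \eqref{bes} is a driver, $y$ is positive, and $y^p$ is a local martingale. While the cut-off equals $1$, the It\^o formula shows that $y^{-1/\alpha}$ moves as a $d$-dimensional Bessel process.

No cut-off acts on $[1/2,2]$. Hence $y$ lies in this interval at the start of $I_j$ with a probability bounded below independently of $j$ and of the sequence.

Given such a starting point, $y$ reaches $2h_j$ during $I_j$ with the probability that a $d$-dimensional Brownian motion hits the ball of radius $\varrho=(2h_j)^{-1/\alpha}\le1$ about the origin before time $2^{-j}$. This Brownian motion starts within distance $2^{1/\alpha}$ of the origin. By the Gaussian density, its expected time in the ball before time $2^{-j}$ is at least $c_j'\varrho^d$, where $c_j'>0$ does not depend on $\varrho$. From any starting point, the expected total time in the ball is at most $C\varrho^2$. By the strong Markov property, the hitting probability is at least
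\[
C^{-1}c_j'\varrho^{d-2}=C^{-1}c_j'(2h_j)^{-p}.
\]

From the hitting time to the end of $I_j$, $y^p$ is a martingale with values in $[0,(4h_j)^p]$ that starts at $(2h_j)^p$. So $y\ge h_j$ at the end of $I_j$ with conditional probability at least $(2^p-1)/4^p$. The later intervals are the $I_i$ with $i<j$. On them $\Sigma$ vanishes for $y\ge h_j\ge4h_i$, so that $Y\ge h_j$. Multiplying the three probabilities proves the lemma.
\end{proof}

\begin{theorem}\label{Tlow}
For every $c>0$, each of the following statements holds for some SFDE in $\CS(\kappa)$.
\begin{itemize}
\item[\rm(i)] $\E|x(4)-x^k(4)|^q\ge e^{-C\Lambda(ck)}$ for all large $k$.
\item[\rm(ii)] If $0<\ell\le\infty$, then
\[
\limsup_{k\to\infty}\frac1k\log\E|x(4)-x^k(4)|^q\ge-cC_3(\ell^{-1}+\ell^{-2}).
\]
Here $C_3$ does not depend on $c$, and the right side is $0$ when $\ell=\infty$.
\item[\rm(iii)] If $\kappa$ is as in Lemma \ref{Ld2}, and a positive sequence with $\liminf_ka_kH(ck)^{p-q}=0$ is given in advance, then
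\[
\limsup_{k\to\infty}a_k^{-1}\E|x(4)-x^k(4)|^q=\infty .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma \ref{Lamp} to the driver of Lemma \ref{Ld1}. With $h=H(ck)$, the $q$th moment of the error is at least $e^{-q(b+1)k}\vee e^{-C_3\Gamma(H(ck))}$ for large $k$. This proves (i).

For (ii), keep this equation and choose $h_j\to\infty$ with $\kappa(h_j)/D(h_j)\to\ell$. Since $\log h\le\kappa(h)D(h)$,
\[
\limsup_{j\to\infty}\Gamma(h_j)/\kappa(h_j)^2\le\ell^{-1}+\ell^{-2}.
\]
Now use \eqref{amp} with $h=h_j$ and $k=\lfloor\kappa(h_j)^2/c\rfloor$.

For (iii), choose $k_j\to\infty$ so that $a_{k_j}H(ck_j)^{p-q}\le c_j/j$ and the numbers $h_j=2H(ck_j)$ satisfy $h_{j+1}\ge4h_j$. This is possible because the $c_j$ do not depend on the sequence. Apply Lemma \ref{Lamp} to the corresponding driver of Lemma \ref{Ld2}. For large $j$ we have $H(ck_j)\le e^{k_j}$, so \eqref{amp} gives
\[
\E|x(4)-x^{k_j}(4)|^q\ge2^{-p}c_jH(ck_j)^{q-p}\ge2^{-p}ja_{k_j}.
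\]
This proves (iii).
\end{proof}

Theorems \ref{Tup} and \ref{Tlow} together give the following characterisations.

\begin{coro}
\begin{itemize}
\item[\rm(a)] $\E\,\CE_k(T)^q$ decays exponentially for all SFDEs in $\CS(\kappa)$ and all $T$ if and only if $\ell<\infty$. It is at most $e^{-q(b-r)k+o(k)}$ for all of them if and only if $\ell=0$.
\item[\rm(b)] Let $\kappa(h)=1\vee h^\lambda$ with $\lambda>0$, and let $a_k>0$. Then $\E\,\CE_k(T)^q=O(a_k)$ for all SFDEs in $\CS(\kappa)$ and all $T$ if and only if $k^{-(p-q)/(2\lambda)}=O(a_k)$.
\item[\rm(c)] Under the hypotheses of \cite[Theorem 3.4]{LLMS}, the convergence in \eqref{old} can be slower than any prescribed sequence tending to zero.
\end{itemize}
\end{coro}

Parts (a) and (b) follow from parts (ii) and (iii) of the two theorems. Part (c) follows from Theorem \ref{Tlow}(i), since $\Lambda\le(\log H)^2+\log H$ grows as slowly as we wish when $\kappa$ grows fast enough.

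For instance, let $\kappa(h)=(\log h)^\lambda$ for large $h$. If $\lambda<1/2$, the full exponent $q(b-r)$ holds. If $\lambda=1/2$, the decay is exponential, but the exponent can be arbitrarily small. If $\lambda>1/2$, the logarithm of the worst error is of order $-k^{1/(2\lambda)}$. Our extremal equations are three-dimensional and time-dependent, and we claim no optimality within smaller classes such as scalar or autonomous equations.

\subsection{The critical moment}

The last example uses the inverse Bessel process, the classical strict local martingale of \cite{JH}.

\begin{prop}\label{Pend}
There is a two-dimensional SFDE satisfying Assumptions \ref{A2} and \ref{A3}, with polynomially growing $K_h$, such that $\inf_{k\ge2}\E|x(2)-x^k(2)|^p>0$.
\end{prop}

\begin{proof}
Let $x=(y,z)\in\RR^2$ and $\xi(u)=(e^{-ru},0)$. Let $\dd z=\psi(x_t,t)\dd t$ with $\psi$ as in \eqref{psi}. Let $y$ solve \eqref{bes} with
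\[
\Sigma=p^{-1}|y|^p\chi(|yz|)\II_{(1,2)}(t).
\]
The assumptions hold with $\mu=(\delta_0+\nu)/2$ and $V=2^{p/2}(|y|^p+(1+z^2)^{p/2})$.

For the true solution $z\equiv0$. So on $[1,2]$ the process $y^{-p}$ is a three-dimensional Bessel process started at $1$, and $\E y(2)^p=\PP(|B(1)|\le1)<1$. For the truncated equation $z^k=\eta_k\in(0,1]$ on $[1,2]$. Then $y^k\le2/\eta_k$, so $(y^k)^p$ is a bounded martingale and $\E y^k(2)^p=1$. The triangle inequality in $L^p$ finishes the proof.
\end{proof}

\section{Examples}

For a given equation the residual can often be computed, and Theorem \ref{Tmain} then identifies the error. We do this for the two models of \cite[Section 5.2]{LLMS}. In both we take $r=1/5$, and Assumption \ref{A1} holds.

\begin{expl}{\rm
The volatility model has $\SM=\{1,2\}$, $\xi(u)=e^u$ and
\begin{gather*}
f(\f,1)=1+4\f(0)-4\f(0)^3,\qquad f(\f,2)=2+3\f(0)-5\f(0)^3,\\
g(\f,i)=\frac1i\int_{-\infty}^0\f(u)^2e^u\dd u .
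\end{gather*}
Assumption \ref{A2} holds with $V=W_1=x^2$ and $W_2=x^4$, so $x$ is global. For $t\le T\le k$,
\[
R^k(t)=-\frac23e^{-3k}\int_0^t\frac{e^{2s}}{\theta(s)}\dd B(s).
\]
The stochastic integral does not depend on $k$, and almost surely it does not vanish identically on $[0,T]$. Hence
\[
\sup_{0\le t\le T}|x(t)-x^k(t)|=\exp\big(-3k+O(\sqrt{\log k})\big)\quad\hbox{a.s.}
\]
With the functions chosen in \cite{LLMS}, Theorem 3.6 of that paper gives the almost sure exponent $1/10$. The exact exponent is $3$.
}\end{expl}

\begin{expl}{\rm
The Lotka--Volterra system is
\begin{align*}
\dd x_1&=x_1[0.5+0.1\sin t-0.8x_1-0.2x_2]\dd t+0.5x_1\dd B_1,\\
\dd x_2&=x_2\Big[0.3+0.2\sin2t-0.6x_2-0.12\int_{-\infty}^0x_1(t+u)e^u\dd u\Big]\dd t+0.5x_2\dd B_2,
\end{align*}
with $\xi(u)=(0.8e^u,0.6)$. Each coordinate is positive and is dominated by a geometric Brownian motion, so $x$ is global. For $t\le T\le k$ the first coordinate of $R^k(t)$ is zero, and the second is $0.048\,e^{-2k}\int_0^te^sx_2(s)\dd s$. Therefore
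\[
\sup_{0\le t\le T}|x(t)-x^k(t)|=\exp\big(-2k+O(\sqrt{\log k})\big)\quad\hbox{a.s.}
\]
No rate is proved for this system in \cite{LLMS}.
}\end{expl}

\end{document}
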